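\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Closed range and compactness at isolated singularities]
{Closed range and compactness for $\dq$ at isolated singularities:
a short proof of a theorem of {\O}vrelid and Ruppenthal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a relatively compact domain in a Hermitian complex space with
isolated singularities, none of them on the boundary. {\O}vrelid and Ruppenthal
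proved that, apart from some middle degrees, resolving the singularities affects
neither the closed range property of $\dq$ on $\Omega$, nor the existence of compact
solution operators, nor the compactness of the $\dq$-Neumann operator. We give a
short proof of their results in full. It needs no subelliptic estimates and quotes
no result from the $L^2$-theory of singular spaces.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about the $\dq$-operator on square-integrable forms are whether
its range is closed and whether it has a compact right inverse. For many domains in
complex manifolds they are answered by the methods of Kohn, H\"ormander and
Andreotti--Vesentini (see \cite{FK}, \cite{H}, \cite{AV}). These methods do not apply
directly to the regular part of a singular space, where the metric is incomplete.

At isolated singularities much is known, beginning with work of Ohsawa \cite{O} and of
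Pardon and Stern \cite{PS1}, \cite{PS2}. Forn{\ae}ss, {\O}vrelid and Vassiliadou
\cite{FOV} solved the $\dq$-equation near such a point, outside the middle degree, with
weighted estimates and up to finitely many obstructions. {\O}vrelid and Vassiliadou
\cite{OV} described the obstructions for $(0,q)$-forms on a resolution. Ruppenthal
\cite{R} used the weighted estimates to construct compact solution operators, and
{\O}vrelid and Ruppenthal \cite{OR} then showed that, for a domain with arbitrary
boundary, both questions can be decided on a resolution. Their compactness theorem
has since been used in index theory, see \cite{L}. The aim of this paper is to prove
the theorems of \cite{OR} by simpler means.

\medskip

The setting is the following. Let $(X,g)$ be a Hermitian complex
space\footnote{That is, $X$ is reduced, and near each point of $X$ the metric $g$ on
$\Reg X$ is induced from a smooth Hermitian metric by an embedding into an open subset
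of some $\C^N$.} of pure dimension $n$ whose singularities are isolated. Let
$\pi:M\to X$ be a resolution of singularities, biholomorphic over $\Reg X$, and let
$\sigma$ be a Hermitian metric on $M$. Fix an open set $\Omega\subset\subset X$ with
$b\Omega\cap\Sing X=\emptyset$. We compare the Hermitian manifolds
$$\Omega^*=(\Omega\setminus\Sing X,\,g)\qquad\text{and}\qquad
\Omega'=(\pi^{-1}(\Omega),\,\sigma).$$
The operator $\dq$ is always taken in the sense of distributions. For a Hermitian
manifold $Y$, let $L^{p,q}(Y)$ be the space of square-integrable $(p,q)$-forms,
$Z^{p,q}(Y)$ the closed subspace of $\dq$-closed forms, and
$B^{p,q}(Y)\subset Z^{p,q}(Y)$ the range of $\dq:L^{p,q-1}(Y)\to L^{p,q}(Y)$. A
\emph{solution operator} is a linear map ${\bf S}:B^{p,q}(Y)\to L^{p,q-1}(Y)$ with
$\dq{\bf S}f=f$.

\begin{thm}[{\O}vrelid--Ruppenthal]\label{thm:main}
Let $q\geq1$, and suppose that $p+q\neq n$ or $(p,q)=(0,n)$. Then each of the following
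statements is true for $Y=\Omega^*$ if and only if it is true for $Y=\Omega'$.
\begin{itemize}
\item[(a)] $B^{p,q}(Y)$ is closed.
\item[(b)] $B^{p,q}(Y)$ is closed and has finite codimension in $Z^{p,q}(Y)$.
\item[(c)] $B^{p,q}(Y)$ is closed and admits a compact solution operator.
\end{itemize}
\end{thm}

Let $Y$ be either of the two manifolds and $\wt Y$ the other one. On subspaces of
finite codimension we construct two operators. The first, ${\bf K}$, is compact, and
$f-\dq{\bf K}f$ vanishes near the singularities (or the exceptional set) when $f$ is
$\dq$-closed. The second, ${\bf P}$, is bounded, and moves a form which is $\dq$-closed
there to the other manifold without changing its $\dq$. A solution operator
$\wt{\bf S}$ on $\wt Y$ then gives the solution operator
$${\bf K}+{\bf P}\,\wt{\bf S}\,(1-\dq{\bf K})$$
on $Y$, and all six implications are read off from this formula.

The proof is simpler than that of \cite{OR} in three respects. First, we prove
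compactness of the local solution operator only after cutting it off. Interior
ellipticity and Grauert's finiteness theorem are then enough, and the $\dq$-Neumann
problem on strongly pseudoconvex neighborhoods, with its subelliptic estimates, is not
needed. Second, we do not quote the estimates of \cite{FOV}. A weak form of them
suffices, and it follows for $p+q<n$ and $p+q>n$ at once from Nakano's inequality for a
complete metric proportional to the curvature of the weight (Lemma \ref{lem:gain}).
Third, ${\bf P}$ replaces the global theory of $\dq$ in line bundles twisted along the
exceptional set \cite[Section 3]{OR}. It also makes separate arguments for the two
directions, and for finite and infinite codimension, unnecessary.

Several ideas are taken from earlier work. The correction of $f$ by a cut-off local
solution, and the observation that a gain in the weight gives compactness, come from
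\cite{R} and \cite{OR}. The quotient sheaf in Lemma \ref{lem:finite} and the reduction of
bidegree $(0,n)$ to the resolution are as in \cite{OR}. Obtaining weighted solutions for
data with compact support from complete K\"ahler metrics is the method of \cite{FOV},
and potentials with iterated logarithms are familiar from \cite{O} and \cite{PS1}.
Finiteness of the obstructions was derived from a resolution in \cite[Section 2]{OV}.

\medskip

The second theorem of \cite{OR} is a formal consequence of the first. Let
$\Box_Y=\dq\dq^*+\dq^*\dq$ act on $L^{p,q}(Y)$. When its range is closed, the
$\dq$-Neumann operator $N_Y$ is the inverse of $\Box_Y$ on $(\ker\Box_Y)^\perp$,
extended by zero.

\begin{thm}[{\O}vrelid--Ruppenthal]\label{thm:neumann}
Let $q\geq1$, and suppose that $B^{p,q}(\Omega')$ and $B^{p,q+1}(\Omega')$ are closed.
\begin{itemize}
\item[i.] $\Box_{\Omega'}$ has closed range and $N_{\Omega'}$ is bounded.
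\end{itemize}
Suppose in addition that $p+q\neq n-1,n$ or that $p=0$.
\begin{itemize}
\item[ii.] $B^{p,q}(\Omega^*)$ and $B^{p,q+1}(\Omega^*)$ are closed, $\Box_{\Omega^*}$ has
closed range, and $N_{\Omega^*}$ is bounded.
\item[iii.] Let $j\in\{q,q+1\}$. If $Z^{p,j}/B^{p,j}$ has finite dimension on $\Omega'$,
then it has finite dimension on $\Omega^*$. If this holds for $j=q$, the ranges of
$\Box_{\Omega'}$ and $\Box_{\Omega^*}$ have finite codimension.
\item[iv.] $N_{\Omega^*}$ is compact if and only if $N_{\Omega'}$ is compact.
\end{itemize}
\end{thm}

Section \ref{sec:prelim} fixes the notation and states the classical results that we
use. The operators ${\bf P}$ and ${\bf K}$ are constructed in Sections \ref{sec:poles} and
\ref{sec:local}. The two theorems are proved in Sections \ref{sec:global} and
\ref{sec:neumann}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Neighborhoods of the singularities}

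The set $\Omega\cap\Sing X$ is finite. Its preimage $E$ is a compact, nowhere dense
analytic subset of $\Omega'$, and we identify $\Omega'\setminus E$ with $\Omega^*$.
Choose disjoint neighborhoods of the singular points in $\Omega$. Embed each of them as
a closed analytic subset of a ball $\{|z|<2\}\subset\C^N$, with the singular point at
$0$, in such a way that $g$ is comparable to $i\partial\dq|z|^2$. Put $r=|z|$ on these
neighborhoods and $r=2$ on the rest of $\Omega$, and regard $r$ as a function on
$\Omega'$ too. For any space $Y$ over $\Omega$ and $0<\rho\leq1$ we write
$$Y_\rho=\{y\in Y: r(y)<\rho\}.$$

We have $g\lesssim\sigma$ on $\Omega^*$. The two metrics are comparable on each set
$\{r\geq\rho\}$, because its closure in $X$ is a compact subset of $\Reg X$. Hence an
$L^2$-form on one of $\Omega^*,\Omega'$ which vanishes for $r<1/4$ is also an $L^2$-form
on the other, with comparable norm.

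\subsection{Four classical facts}

Besides resolution of singularities and elementary functional analysis, we use only
the following results. They all concern manifolds.

\smallskip
{\bf (A) $L^2$-existence.} \emph{Let $\omega=i\partial\dq\psi$ be a complete K\"ahler
metric on a manifold of dimension $n$. Let $q\geq1$ and $t\in\R$ with $t(p+q-n)>0$. Then
every $\dq$-closed $(p,q)$-form $f$ with $\int|f|^2_\omega e^{-t\psi}dV_\omega<\infty$
equals $\dq u$ for some $u$ with $\int|u|^2_\omega e^{-t\psi}dV_\omega<\infty$.}

This is the theorem of Andreotti and Vesentini, see \cite[VIII, Theorem 4.5]{D2}. The
curvature term in Nakano's inequality is here the positive constant
$[t\omega,\Lambda]=t(p+q-n)$.

\smallskip
{\bf (B) Finiteness.} \emph{Let $\mu:W\to\Omega_\rho$ be a resolution of singularities
and $\F$ a coherent sheaf on $W$. Then $H^j(W,\F)$ has finite dimension for $j\geq1$,
and also for $j=0$ if $\F$ is supported on the exceptional set.}

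Indeed, $\Omega_\rho$ is Stein and the sheaves $R^j\mu_*\F$ are coherent by Grauert's
theorem \cite[Chapter 10]{GR}. So $H^j(W,\F)=\Gamma(\Omega_\rho,R^j\mu_*\F)$, and in the
cases listed $R^j\mu_*\F$ has finite support. Recall that the cohomology of a holomorphic
vector bundle is computed by the complex of forms $v$ with $v,\dq v\in L^2_{loc}$.

\smallskip
{\bf (C) Extension.} \emph{If an $L^2_{loc}$-form on a complex manifold is $\dq$-closed
outside a nowhere dense analytic set, then it is $\dq$-closed everywhere}
\cite[Lemme 6.9]{D1}.

\smallskip
{\bf (D) Interior compactness.} \emph{Let $\vartheta$ be the formal adjoint of $\dq$ on a
Hermitian manifold. A family of forms $u$ for which $u$, $\dq u$ and $\vartheta u$ are
bounded in $L^2_{loc}$ is relatively compact in $L^2_{loc}$.}

This combines the ellipticity of $\dq+\vartheta$ with Rellich's lemma; see \cite{FK}.

\subsection{Automatic continuity}

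Subspaces of finite codimension are not assumed to be closed. The preimage of such a
subspace under any linear map has finite codimension again. The next lemma turns mere
existence of solutions into a bounded operator.

\begin{lem}\label{lem:fa}
Let $H_1,H_2$ be Hilbert spaces, $G\subset H_1\times H_2$ a closed subspace, $A$ its
projection to $H_1$, and $Q=\{y:(0,y)\in G\}$. Suppose that $A$ is closed or has finite
codimension. Then $A$ is closed, and there is a bounded linear map $T:A\to Q^\perp$ with
$(x,Tx)\in G$ for all $x\in A$.
\end{lem}

\begin{proof}
The closed subspace $G_0=G\cap(H_1\times Q^\perp)$ is the graph of a linear map $T$ on
$A$. In both cases $A$ has a closed algebraic complement $F$ in $H_1$. The map
$G_0\times F\to H_1$, $((x,y),e)\mapsto x+e$, is a continuous bijection, so it is an
isomorphism by the open mapping theorem. Both claims follow.
\end{proof}

\section{Forms with poles along the exceptional set}\label{sec:poles}

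From now on $\{Y,\wt Y\}=\{\Omega^*,\Omega'\}$, in either order. In this section there is
no restriction on the total degree.

\begin{lem}\label{lem:finite}
Let $0<\rho\leq1$. For all $v$ in a subspace of finite codimension of $Z^{p,j}(Y_\rho)$,
the following holds.
\begin{itemize}
\item[(i)] If $j\geq1$, then $v=\dq a$ on $\Omega^*_\rho$ for some
$a\in L^2_{loc}(\Omega^*_\rho)$.
\item[(ii)] If $j=0$, then $v$ is square-integrable on $\Omega^*_\rho$ for both $g$ and
$\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W\to\Omega'_\rho$ be a proper modification, biholomorphic outside $E$, such that $W$
is smooth and the preimage of $E$ is a divisor $\Delta$. (If $E$ is a divisor, as in
\cite{OR}, take $W=\Omega'_\rho$.) Near a point of $\Delta$, choose coordinates with
Euclidean metric $e$, and an equation $s$ of $\Delta$.

There, each of the metrics $h=g,\sigma$ is comparable to the pull-back of a Euclidean
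metric by a holomorphic map $\Phi$ which is an immersion outside $\Delta$. The
eigenvalues of $h$ with respect to $e$ are bounded above. Their product is comparable to
the sum of the squared moduli of the $n\times n$ minors of $d\Phi$, and by the
Nullstellensatz this sum dominates a power of $|s|$. So each eigenvalue dominates a
power of $|s|$. As $\Delta$ is compact, there is one integer $m\geq0$ such that
\begin{equation}\label{eq:sandwich}
|s^mv|^2_e\,dV_e\ \lesssim\ |v|^2_h\,dV_h\ \lesssim\ |s^{-m}v|^2_e\,dV_e
\end{equation}
near every point of $\Delta$, for both metrics and all forms $v$.

Let $\F_{\pm m}$ be the locally free sheaf of meromorphic $p$-forms $v$ on $W$ such that
$s^{\pm m}v$ is holomorphic. If $v\in Z^{p,j}(Y_\rho)$, then $s^mv$ is locally
square-integrable by \eqref{eq:sandwich}, and $\dq$-closed across $\Delta$ by (C). So $v$
defines a class in $H^j(W,\F_m)$, depending linearly on $v$.

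For $j\geq1$ we take the forms whose class is zero; they satisfy (i). For $j=0$ we take
the forms whose image in $H^0(W,\F_m/\F_{-m})$ is zero. These are sections of $\F_{-m}$,
and satisfy (ii) by \eqref{eq:sandwich}. In both cases the codimension is finite by (B).
\end{proof}

For $q\geq1$, consider the closed subspace
$$D(Y)=\{u\in L^{p,q-1}(Y):\ \dq u=0\ \text{on}\ Y_{1/4}\}$$
of $L^{p,q-1}(Y)$, with the $L^2$-norm.

\begin{prop}\label{prop:P}
There are a closed subspace $D_0(Y)\subset D(Y)$ of finite codimension and a bounded
operator ${\bf P}_Y:D_0(Y)\to D(\wt Y)$ such that $\dq{\bf P}_Yu=\dq u$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:fa} to
$$G=\{(u,\wt u)\in D(Y)\times D(\wt Y):\ \dq\wt u=\dq u\ \text{on}\ \Omega^*\}.$$
In view of (C) it suffices to find, for all $u$ in a subspace of finite codimension, a
form $\wt u$ on $\Omega^*$ which is square-integrable for both metrics and satisfies
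$\dq\wt u=\dq u$. Use Lemma \ref{lem:finite} for the restriction of $u$ to $Y_{1/4}$. If
$q=1$, take $\wt u=u$. If $q\geq2$, write $u=\dq a$ on $\Omega^*_{1/4}$ and take
$$\wt u=u-\dq(\eta a)=(1-\eta)u-\dq\eta\wedge a,$$
where $\eta$ is smooth, $\eta=1$ for $r\leq1/8$ and $\eta=0$ for $r\geq1/6$. This form
vanishes for $r<1/8$ and is square-integrable for both metrics.
\end{proof}

\section{Solving the $\dq$-equation near the singularities}\label{sec:local}

\begin{lem}\label{lem:gain}
Let $q\geq1$ and $k=p+q\neq n$. For every $f$ in a subspace of finite codimension of
$Z^{p,q}(\Omega^*)$ there is a form $u$ with
$$\dq u=f\ \text{ on }\Omega^*_{1/2},\qquad
\int_{\Omega^*_{1/2}}|u|^2_g\,r^{-1/2}\,dV_g<\infty.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:finite} we may assume that $f=\dq a$ on $\Omega^*_1$ with
$a\in L^2_{loc}(\Omega^*_1)$. Choose a smooth function $\eta$ with $\eta=1$ for $r\leq1/2$
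and $\eta=0$ for $r\geq3/4$. Then
$$f_0=\dq(\eta a)=\eta f+\dq\eta\wedge a$$
belongs to $Z^{p,q}(\Omega^*_1)$, equals $f$ for $r<1/2$, and vanishes for $r>3/4$.

On $\Omega^*_1$ put
$$\ell=-\log r^2,\qquad \psi=-\ell-\log\ell,\qquad \omega=i\partial\dq\psi,\qquad
t=k-n-\tfrac12 .$$
The forms $\alpha=i\partial\dq\log r^2$ and $\tau=i\partial\ell\wedge\dq\ell$ are
semipositive, and
\begin{equation}\label{eq:omega}
\omega=(1+\ell^{-1})\,\alpha+\ell^{-2}\,\tau,\qquad
r^{-2}\,i\partial\dq r^2=\alpha+\tau .
\end{equation}
So $\omega$ is a K\"ahler metric. It is complete, because the function
$\log\ell:\Omega^*_1\to\R$ is proper and has bounded gradient, by
$\omega\geq\ell^{-2}\tau$. Since $k-n$ is a non-zero integer, $t(k-n)>0$.

For $r\leq3/4$, \eqref{eq:omega} gives
$\ell^{-2}r^{-2}g\lesssim\omega\lesssim r^{-2}g$. For a form $v$ of total degree $j$ it
follows that
$$\ell^{-2n}\,r^{2j-2n}\,|v|^2_g\,dV_g\ \lesssim\ |v|^2_\omega\,dV_\omega\ \lesssim\
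\ell^{2j}\,r^{2j-2n}\,|v|^2_g\,dV_g .$$
Multiply by $e^{-t\psi}=r^{2n-2k+1}\ell^t$. For $r\leq3/4$ we obtain
\begin{align}
|v|^2_\omega e^{-t\psi}dV_\omega&\ \lesssim\ r\,\ell^{t+2k}\,|v|^2_g\,dV_g
\ \lesssim\ |v|^2_g\,dV_g &&\text{if } j=k,\label{eq:data}\\
|v|^2_\omega e^{-t\psi}dV_\omega&\ \gtrsim\ r^{-1}\ell^{t-2n}\,|v|^2_g\,dV_g
\ \gtrsim\ r^{-1/2}|v|^2_g\,dV_g &&\text{if } j=k-1.\label{eq:solution}
\end{align}
By \eqref{eq:data} we can solve $\dq u=f_0$ with (A), and by \eqref{eq:solution} the
solution has the required integrability.
\end{proof}

\begin{prop}\label{prop:K}
Let $q\geq1$. If $Y=\Omega^*$, suppose that $p+q\neq n$ or $(p,q)=(0,n)$. Then there are
a closed subspace $Z_0\subset Z^{p,q}(Y)$ of finite codimension and a compact operator
${\bf K}:Z_0\to L^{p,q-1}(Y)$ such that
$${\bf R}f:=f-\dq{\bf K}f$$
vanishes on $Y_{1/4}$ and satisfies $\|{\bf R}f\|\lesssim\|f\|$.
\end{prop}

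\begin{proof}
Suppose first that $Y=\Omega'$, or that $Y=\Omega^*$ and $p+q\neq n$. Put $w=1$ in the
first case and $w=r^{-1/2}$ in the second. Let $L_w$ be the Hilbert space of
$(p,q-1)$-forms on $Y_{1/2}$ with $\int|u|^2w\,dV<\infty$, and consider the closed
subspace
$$G=\{(f,u)\in Z^{p,q}(Y)\times L_w:\ \dq u=f\ \text{on}\ Y_{1/2}\}.$$
Its projection $Z_0$ has finite codimension in $Z^{p,q}(Y)$. For $Y=\Omega^*$ this is
Lemma \ref{lem:gain}. For $Y=\Omega'$ it follows from (B) for the sheaf of holomorphic
$p$-forms on $\Omega'_1$, since $\Omega'_{1/2}\subset\subset\Omega'_1$.

By Lemma \ref{lem:fa}, $Z_0$ is closed, and there is a bounded operator
${\bf T}:Z_0\to L_w$ such that $u={\bf T}f$ solves $\dq u=f$ and is orthogonal in $L_w$ to
all $\dq$-closed forms. In particular $u$ is orthogonal to $\dq\varphi$ for all test
forms $\varphi$, that is, $\vartheta(wu)=0$. (For $q=1$ this equation is trivial.) As $w$
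is smooth and positive on $Y_{1/2}$, we get $|\vartheta u|\lesssim|u|$ locally. By (D),
${\bf T}$ maps the unit ball to a relatively compact subset of $L^2_{loc}(Y_{1/2})$.

Choose a smooth function $\chi$ with $\chi=1$ for $r\leq1/4$ and $\chi=0$ for $r\geq1/3$,
and set ${\bf K}f=\chi{\bf T}f$. Then
$${\bf R}f=(1-\chi)f-\dq\chi\wedge{\bf T}f$$
has the stated properties. If $Y=\Omega'$, then $\chi$ has compact support in $Y_{1/2}$,
so ${\bf K}$ is compact. If $Y=\Omega^*$, the operators
${\bf 1}_{\{r\geq\epsilon\}}{\bf K}$ are compact for the same reason. They converge to
${\bf K}$ in norm as $\epsilon\to0$, because
$$\int_{\{r<\epsilon\}}|{\bf T}f|^2\,dV\ \leq\ \epsilon^{1/2}\,\|{\bf T}f\|^2_{L_w}
\ \lesssim\ \epsilon^{1/2}\|f\|^2 .$$
So ${\bf K}$ is compact in this case too.

Finally let $Y=\Omega^*$ and $(p,q)=(0,n)$. At a point of $\Omega^*$, take a
$\sigma$-unitary coframe $\zeta_1,\dots,\zeta_n$ in which $g$ is diagonal, with
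eigenvalues $\lambda_i\lesssim1$. Then
$$|\overline\zeta_J|^2_g\,dV_g=\Big(\prod_{i\notin J}\lambda_i\Big)\,
|\overline\zeta_J|^2_\sigma\,dV_\sigma .$$
Hence $L^{0,n}(\Omega')=L^{0,n}(\Omega^*)$ isometrically, and
$L^{0,n-1}(\Omega')\subset L^{0,n-1}(\Omega^*)$ continuously. All $(0,n)$-forms are
$\dq$-closed, so the space $Z_0$ and the operator ${\bf K}$ constructed for $\Omega'$ also
serve for $\Omega^*$.
\end{proof}

\section{The global comparison}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B\subset Z$ and $\wt B\subset\wt Z$ for the spaces $B^{p,q}\subset Z^{p,q}$ of $Y$
and $\wt Y$. As the order of $Y$ and $\wt Y$ is arbitrary, it suffices to show that each
of (a), (b), (c) passes from $\wt Y$ to $Y$. So assume that $\wt B$ is closed. Lemma
\ref{lem:fa}, applied to the graph of $\dq$, gives a bounded solution operator
$\wt{\bf S}$ on $\wt B$. In case (c) we take a compact one instead.

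Let $Z_0,{\bf K},{\bf R}$ be as in Proposition \ref{prop:K}. Since ${\bf R}f$ is
$\dq$-closed and vanishes for $r<1/4$, we may regard ${\bf R}$ as a bounded operator
$Z_0\to\wt Z$. If ${\bf R}f\in\wt B$, then $\wt{\bf S}{\bf R}f\in D(\wt Y)$. Therefore
$$H_1=\{f\in Z_0:\ {\bf R}f\in\wt B\},\qquad
H=\{f\in H_1:\ \wt{\bf S}{\bf R}f\in D_0(\wt Y)\}$$
are closed subspaces of $Z$, and $H$ has finite codimension in $H_1$. The operator
$${\bf S}={\bf K}+{\bf P}_{\wt Y}\,\wt{\bf S}\,{\bf R}:\ H\to L^{p,q-1}(Y)$$
is bounded, it is compact if $\wt{\bf S}$ is compact, and
$\dq{\bf S}f=\dq{\bf K}f+{\bf R}f=f$. In particular $H\subset B$.

We claim that $H$ has finite codimension in $B$. Choose any solution operator
${\bf S}_0$ on $B$, continuous or not. For $f\in B\cap Z_0$, the form
$v={\bf S}_0f-{\bf K}f$ depends linearly on $f$ and solves $\dq v={\bf R}f$, so it lies in
$D(Y)$. For all $f$ in a subspace of finite codimension it lies in $D_0(Y)$, and then
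${\bf R}f=\dq{\bf P}_Yv\in\wt B$. Thus $B\cap H_1$ has finite codimension in $B$, and the
claim follows.

Hence $B=H\oplus F$ with $H$ closed and $\dim F<\infty$. So $B$ is closed, which gives
(a). If $\wt B$ has finite codimension in $\wt Z$, then $H_1$ has finite codimension in
$Z$, and so do $H$ and $B\supset H$. This gives (b). If $\wt{\bf S}$ is compact, then
${\bf S}$ on $H$ and ${\bf S}_0$ on $F$ define a compact solution operator on $B$. This
gives (c).
\end{proof}

The hypothesis on $(p,q)$ entered only through Proposition \ref{prop:K} for
$Y=\Omega^*$. So (a), (b) and (c) pass from $\Omega^*$ to $\Omega'$ in every bidegree with
$q\geq1$. We make no claim about the converse when $p+q=n$ and $p\geq1$.

Note also that in bidegree $(p,q-1)$ we used only primitives in $L^2_{loc}$ of the
regular part. At the corresponding step, the arXiv version of \cite{OR} uses that the
local $L^2$-cohomology in bidegree $(p,q-1)$ has finite dimension. For $p+q=n+1$ and
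$q\geq2$ this is a statement about the middle degree, which the proof above does not
need.

\section{Consequences for the $\dq$-Neumann operator}\label{sec:neumann}

We recall the standard expression of $N_Y$ by minimal solution operators (compare
\cite{HL} and \cite{OR}). Let $T_1$ and $T_2$ be the $\dq$-operators with values in
$L^{p,q}(Y)$ and $L^{p,q+1}(Y)$, and assume that both have closed range. Then there is an
orthogonal decomposition
$$L^{p,q}(Y)=\mathcal H\oplus\im T_1\oplus(\ker T_2)^\perp,\qquad
\mathcal H\cong Z^{p,q}(Y)/B^{p,q}(Y).$$
Here $T_2$ vanishes on the first two summands and $T_1^*$ on the first and the third, so
$\Box_Y=0\oplus T_1T_1^*\oplus T_2^*T_2$. The restriction
$T_j:(\ker T_j)^\perp\to\im T_j$ has a bounded inverse ${\bf S}_j$. Its adjoint, which is
the restriction of $T_j^*$ to $\im T_j$, therefore has the inverse ${\bf S}_j^*$. It
follows that
\begin{equation}\label{eq:N}
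\im\Box_Y=\mathcal H^\perp,\qquad
N_Y=0\oplus{\bf S}_1^*{\bf S}_1\oplus{\bf S}_2{\bf S}_2^* .
\end{equation}
So $N_Y$ is bounded, and it is compact if and only if ${\bf S}_1$ and ${\bf S}_2$ are. Any
solution operator for $T_j$, followed by the orthogonal projection onto
$(\ker T_j)^\perp$, equals ${\bf S}_j$. Thus $N_Y$ is compact if and only if statement (c)
holds for $Y$ in both bidegrees $(p,q)$ and $(p,q+1)$.

\begin{proof}[Proof of Theorem \ref{thm:neumann}]
Statement i is \eqref{eq:N} for $Y=\Omega'$. Under the additional hypothesis, Theorem
\ref{thm:main} applies in the bidegrees $(p,q)$ and $(p,q+1)$; for $q=n$ the second of
these is trivial. Part (a) of that theorem and \eqref{eq:N} give ii, part (b) and
\eqref{eq:N} give iii, and part (c) gives iv by the criterion just stated.
\end{proof}

\end{document}
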